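\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathptmx}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\title{The computational power of\\ everywhere complex sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\K}{\mathrm{K}}
\DeclareMathOperator{\dom}{dom}
\newcommand{\B}{\mathbb{B}}
\newcommand{\N}{\mathbb{N}}

\begin{document}
\maketitle

\begin{abstract}
A binary sequence is $\alpha$-everywhere complex if each of its substrings of length $n$ has Kolmogorov complexity at least $\alpha n-O(1)$. Rumyantsev proved that random bits do not suffice to produce such a sequence. We determine what does.

An oracle computes an $\alpha$-everywhere complex sequence exactly when it computes a compression scheme that is optimal up to a factor smaller than $1/\alpha$ and a logarithmic term. It follows that random bits never help, whatever the oracle, and that the one-sided, two-sided and multidimensional problems are equivalent. In contrast, different rates give different problems: for all $\alpha<\beta$, some $\alpha$-everywhere complex sequence computes only sequences of effective Hausdorff dimension less than $\beta$.

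We also find, for every computable non-decreasing unbounded $p$, exactly which rates can be obtained from all $p$-bounded diagonally non-computable functions. If no positive rate can be obtained, then neither can positive dimension. This applies to linear $p$ and answers a question of Liu.
\end{abstract}

\section{Introduction}

Let $\B^n$ be the set of binary strings of length $n$, and let $\K(x)$ be the Kolmogorov complexity of $x$. (Everything below holds for both plain and prefix complexity. Logarithms are binary.) A sequence $\omega$ is \emph{$\alpha$-everywhere complex}, or \emph{$\alpha$-shift-complex}, if
$$\K(\omega_k\omega_{k+1}\ldots\omega_{k+n-1})\ge\alpha n-c$$
for some $c$ and all $k,n$. We call $\alpha$ the \emph{rate} and always assume that $0<\alpha<1$.

\begin{lemma}[Levin, see \cite{dls}]
For every rate $\alpha$ there is an $\alpha$-everywhere complex sequence.
\end{lemma}

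How much non-computable information does this lemma require? Rumyantsev~\cite{rum} showed that a probabilistic algorithm produces such a sequence with probability $0$. Khan~\cite{khan} proved that a Martin-L\"of random sequence computes one only if it computes the halting problem, and Bienvenu and Porter~\cite{bp} placed these facts in their theory of deep classes. These results do not distinguish one rate from another. The separation of the problems for different rates is among the open questions listed by Jananthan~\cite{jan}.

This is a question about randomness extraction. The \emph{effective Hausdorff dimension} of $\omega$ is
$$\dim\omega=\liminf_{n}\K(\omega_0\ldots\omega_{n-1})/n.$$
Miller~\cite{miller} constructed a sequence of dimension $1/2$ that computes no sequence of higher dimension. However, two independent sequences of positive dimension do allow extraction (Zimand~\cite{zimand}), and an everywhere complex sequence supplies exponentially many complex strings of each length. So one could expect extraction to be possible here as well.

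A standard scale for such problems is given by diagonally non-computable functions. Fix a partial computable $J\colon\N\to\N$ that is \emph{linearly universal}: for every partial computable $\psi$ there are integers $a\ge1$, $b\ge0$ such that $J(aj+b)=\psi(j)$ on the domain of $\psi$. A function $g$ is \emph{diagonally non-computable} (DNC) if $g(e)\ne J(e)$ whenever $J(e)$ is defined. It is \emph{$p$-bounded} if $g(e)<p(e)$ for all $e$.

If $p$ grows slowly enough, every $p$-bounded DNC function computes a sequence of dimension~$1$ (Greenberg and Miller~\cite{gm}) and everywhere complex sequences (Khan~\cite{khan}). For the latter, Jananthan~\cite{jan} showed that $p(n)=(\log n)^{1-\varepsilon}$ is enough. Very recently Liu~\cite{liu} studied dimension in a setting where $J$ may be replaced by an arbitrary function. He proved that dimension $1$ can be guaranteed exactly when $p(n)=n^{o(1)}$, that $p(n)=n^\theta$ with $\theta<1$ gives dimension at least $1-\theta$, and that $p(n)=n^{1+\varepsilon}$ does not give positive dimension. He asked what happens for linear $p$ \cite[Question~1.3]{liu}.

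\section{The results}

\begin{theorem}\label{th1}
For all $0<\alpha<\beta<1$ there is an $\alpha$-everywhere complex sequence $\omega$ such that every sequence computable from $\omega$ has dimension less than $\beta$.
\end{theorem}

Call a configuration $\mathbb{Z}^d\to\{0,1\}$ $\alpha$-everywhere complex if the contents of every box (product of intervals) of volume $v$, read in lexicographic order, have complexity at least $\alpha v-O(1)$.

\begin{theorem}\label{th2}
Let $0<\alpha<1$ and $d\ge1$. The following properties of an oracle $Z$ are equivalent.
\begin{itemize}
\item[\textup{(a)}] $Z$ computes an $\alpha$-everywhere complex sequence.
\item[\textup{(b)}] For some $\gamma>\alpha$, $Z$ computes a sequence of sets $C_n\subseteq\B^n$ with $|C_n|\ge2^{n-1}$ such that, for large $n$, all elements of $C_n$ have complexity at least $\gamma n$.
\item[\textup{(c)}] For some $\gamma>\alpha$, $Z$ computes an injective map $f$ from strings to strings with $|f(x)|\le\K(x)/\gamma+O(\log|x|)$.
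\item[\textup{(d)}] $Z$ computes an $\alpha$-everywhere complex configuration on $\mathbb{Z}^d$.
\item[\textup{(e)}] Some probabilistic algorithm with oracle $Z$ produces an $\alpha$-everywhere complex sequence with positive probability.
\end{itemize}
\end{theorem}

From now on $p\colon\N\to\{2,3,\ldots\}$ is computable, non-decreasing and unbounded. Put
$$R(n)=\sum_{e<n}\frac1{p(e)},\qquad \rho(p)=\liminf_n\frac{\log R(n)}{\log n}\in[0,1].$$

\begin{theorem}\label{th3}
Every $p$-bounded DNC function computes everywhere complex sequences of all rates $\alpha<\rho(p)$. Some $p$-bounded DNC function computes none of any rate $\alpha\ge\rho(p)$.
\end{theorem}

\begin{theorem}\label{th4}
If $\rho(p)=0$, then some $p$-bounded DNC function computes only sequences of dimension~$0$.
\end{theorem}

Theorem~\ref{th1} cannot be improved to ``dimension at most $\alpha$'', since property (b) survives a small increase of $\alpha$. Theorem~\ref{th2} contains Rumyantsev's theorem, since (b) clearly fails for computable $Z$.

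For $p(n)\sim n^\theta$ we have $\rho(p)=\max(0,1-\theta)$, so the threshold in Theorem~\ref{th3} is polynomial rather than logarithmic. Theorems~\ref{th3} and~\ref{th4} together show that all $p$-bounded DNC functions compute sequences of positive dimension if and only if $\rho(p)>0$. Their negative statements hold with an arbitrary partial function in place of $J$. Since $R(n)=O(\log n)$ for linear $p$, the answer to Liu's question is negative. When $0<\rho(p)<1$, we do not know whether a dimension greater than $\rho(p)$ can ever be guaranteed.

\section{Proof of Theorem~\ref{th2}}

We begin with the characterization, which the other results use. After a suitable recoding, the substrings of an everywhere complex sequence form a fairly dense set of complex strings. Hashing spreads this set over half of all strings of a slightly smaller length. Hashing once more lets us recognize the simple strings approximately, and then the local lemma lets us avoid them.

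Both hashing steps use the following version of Sipser's dispersers~\cite{sipser}. The use of such graphs to obtain short descriptions is familiar from Muchnik's work~\cite{muchnik}.

\begin{lemma}\label{hash}
Given $1\le m\le n$, one can compute maps $\varphi_1,\ldots,\varphi_{n+2}\colon\B^n\to\B^m$, each exactly $2^{n-m}$-to-one, such that $|\bigcup_i\varphi_i(D)|>2^{m-1}$ for every $D\subseteq\B^n$ of size $2^m$.
\end{lemma}

\begin{proof}
Choose the maps independently and uniformly among the $2^{n-m}$-to-one maps. All of them send a given $D$ into a given half of $\B^m$ with probability at most $2^{-(n+2)2^m}$. There are at most $2^{n2^m}2^{2^m}$ choices of $D$ and the half. So suitable maps exist, and exhaustive search finds them.
\end{proof}

We also need the computable local lemma. We state it with an oracle, which does not affect its proof.

\begin{lemma}[Rumyantsev and Shen {\cite[Corollary 2]{rs}}]\label{lll}
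For each $\theta\in(0,1)$ there is $v_0$ with the following property. Suppose that all clauses of an infinite CNF have size at least $v_0$, that each variable occurs in at most $2^{\theta v}$ clauses of size $v$, and that the list of these clauses is $Z$-computable from $v$ and the variable. Then the CNF has a $Z$-computable satisfying assignment.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th2}]
(a)$\Rightarrow$(b). Let $L_n$ be the set of $n$-bit substrings of an $\alpha$-everywhere complex sequence $\omega$. Since $|L_{m+n}|\le|L_m||L_n|$, the ratio $\log|L_n|/n$ converges to its infimum $h$. We have $h<1$, because $0^n\notin L_n$ for large $n$.

For a fixed $\ell$, encode the elements of $L_\ell$ by strings of length $s=\lceil\log|L_\ell|\rceil$. (Such recoding is a known way to gain a little complexity; cf.~\cite{khan}.) Block by block, each element of $L_{t\ell}$ gets a code of length $ts$ and complexity at least $\alpha t\ell-O(1)$. In particular $s/\ell\ge\alpha$, so $h\ge\alpha$.

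Choose $\gamma$ with $\alpha<\gamma<\alpha/h$. Then fix $\ell$ and a rational $h_0\in(0,h]$ such that
$$1-\frac{s/\ell-\alpha}{h_0}>\gamma.$$
This is possible because the left side tends to $\alpha/h$ as $\ell\to\infty$ and $h_0\to h$.

Given $m$, put $t=\lceil m/(h_0\ell)\rceil$ and $n=ts$. Since $|L_{t\ell}|\ge2^{ht\ell}\ge2^m$, we can read $\omega$ until we see $2^m$ different substrings of length $t\ell$. Let $D\subseteq\B^n$ be the set of their codes, and let $C_m=\bigcup_i\varphi_i(D)$. Then $|C_m|>2^{m-1}$. A string $x\in D$ is determined by $n,m,i$, the value $\varphi_i(x)$, and $n-m$ more bits. Hence, for large $m$,
$$\K(\varphi_i(x))\ge\alpha t\ell-(ts-m)-O(\log m)=m-t\ell(s/\ell-\alpha)-O(\log m)\ge\gamma m.$$

(b)$\Rightarrow$(c). For $1\le m\le n$, call $x\in\B^n$ \emph{$m$-suspect} if none of its hash values $\varphi_i(x)\in\B^m$ lies in $C_m$. Declare every $x\in\B^n$ to be $(n+1)$-suspect. By Lemma~\ref{hash}, fewer than $2^m$ strings of length $n$ are $m$-suspect.

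Take the least $m$ for which $x$ is $m$-suspect. Let $f(x)$ consist of self-delimiting codes for $n$ and $m$, followed by the $m$-bit index of $x$ among the $m$-suspect strings. If $m>1$, some hash value of $x$ lies in $C_{m-1}$. Therefore $\gamma(m-1)\le\K(x)+O(\log n)$, which gives the required bound.

(c)$\Rightarrow$(d). Take rationals $\alpha/\gamma<\theta'<\theta<1$, and forbid all strings $x$ with $|f(x)|\le\theta'|x|$. Fewer than $2^{\theta'v+1}$ strings of length $v$ are forbidden. For large $v$, all the others have complexity at least $\gamma\theta'v-O(\log v)\ge\alpha v$.

For every box of sufficiently large volume $v$ and every forbidden string of length $v$, write a clause saying that the contents of the box differ from the string. A cell lies in at most $v^{d+1}$ boxes of volume $v$, hence in at most $2^{\theta v}$ clauses of size $v$. Lemma~\ref{lll} gives the configuration. Small boxes are absorbed by the $O(1)$ term.

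(d)$\Rightarrow$(a)$\Rightarrow$(e). Restrict the configuration to a ray parallel to an axis; the second implication is trivial.

(e)$\Rightarrow$(b). We use the classical majority vote argument. For a set of sequences $\xi$ of positive measure, the oracle $(Z,\xi)$ satisfies (a), and therefore (c). By countable additivity, one machine, one rational $\gamma>\alpha$ and one constant in the $O$-term work for a set of positive measure. By the Lebesgue density theorem we may fix a prefix of $\xi$ and assume that this set of \emph{good} $\xi$ has measure greater than $0.9$.

Let $f^\xi$ be the partial map computed by this machine. Given $n$, use $Z$ to find a clopen set $P$ of measure greater than $0.8$ such that, for $\xi\in P$, the map $f^\xi$ is defined and injective on $\B^n$. For each such $\xi$, fewer than $2^{n-2}$ strings $x\in\B^n$ have $|f^\xi(x)|\le n-3$. Remove $x$ from $\B^n$ if this inequality holds for a subset of $P$ of measure greater than $1/2$, and let $C_n$ be what remains. At most $2^{n-1}$ strings are removed.

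Fix $\gamma'\in(\alpha,\gamma)$. If $n$ is large and $\K(x)<\gamma'n$, the inequality holds for all good $\xi\in P$. These have measure greater than $0.7$, so $x\notin C_n$.
\end{proof}

\section{Proof of Theorem~\ref{th1}}

By Theorem~\ref{th2}, it is enough to cover the simple strings of each length by half of all strings, in such a way that the cover is a weak oracle. A DNC function is also a kind of cover: all values except $g(e)$ cover $J(e)$. So we describe one construction for all our negative results. It is related to bushy tree forcing~\cite{km} and to forcing with compression functions~\cite{gmn}. Using compactness to consider all possible obstacles at once is also a known idea; see, e.g.,~\cite{liucone}.

Fix a computable sequence of finite sets $U_i$ and computable sequences of positive integers $a_i,b_i$ with $a_i/b_i\to0$. An \emph{array} $F$ is an arbitrary sequence of sets $F_i\subseteq U_i$. It is \emph{legal} if $|F_i|\le b_i$ for all $i$. It has \emph{width} $c$, a positive integer, if $|F_i|\le ca_i$ for all $i$. Unions and inclusions of arrays are taken coordinatewise.

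Let $\beta\in(0,1)$ be rational, and let $z$ be a computable function with $1\le z(m)\le2^m$. A set $S\subseteq\B^m$ is \emph{small} if $|S|\le2^{\beta m}$. We call the pair $(\beta,z)$ \emph{mergeable} if for every $c$ there are $k_0$ and an infinite decidable set $M$ such that the following holds for all $m\in M$:

\begin{quote}
Whenever an array $F(S)$ of width $c$ is assigned to each small $S\subseteq\B^m$, there are small sets $S_1,\ldots,S_t$ that leave fewer than $z(m)$ strings of $\B^m$ uncovered and satisfy $|\bigcup_jF(S_j)_i|\le b_i$ for all $i\ge k_0$.
\end{quote}

It is of course enough to check this for large $m\in M$.

\begin{lemma}\label{forcing}
Every legal array $B$ of finite width is contained in a legal array $G$ with the following property. If $(\beta,z)$ is mergeable and $G$ computes a sequence of sets $C_m\subseteq\B^m$ with $|C_m|\ge z(m)$, then
$$\liminf_m\ \min_{x\in C_m}\K(x)/m\le\beta.$$
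\end{lemma}

\begin{proof}
A \emph{condition} is a pair $(k,F)$, where $F$ is a legal array of finite width. It defines the nonempty compact set $[k,F]$ of legal arrays $G\supseteq F$ with $G_i=F_i$ for $i<k$. Increasing $k$ only shrinks this set. Starting with $[0,B]$, we build a decreasing sequence of such sets and take $G$ in their intersection.

There is one step for each mergeable pair $(\beta,z)$, oracle machine $\Phi$ and integer $n\ge1$. We regard $\Phi^G(m)$ as undefined unless it is a subset of $\B^m$ of size at least $z(m)$. The step will ensure that either $\Phi^G$ is not total, or for some $m\ge n$ the set $\Phi^G(m)$ contains a string of complexity at most $(\beta+1/n)m$. This suffices.

Let $(k,F)$ be the current condition, with $F$ of width $c$. Take $k_0$ and $M$ for width $2c$. Increase $k$ so that $k\ge k_0$ and $ca_i\le b_i$ for $i\ge k$. Say that an array $H$ \emph{kills} $S\subseteq\B^m$ if there is no legal $G$ such that
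$$G_i=F_i\ \ (i<k),\qquad G_i\supseteq H_i\ \ (i\ge k),\qquad \Phi^G(m)\text{ is defined and meets }S.$$
If $H$ has width $c$ and does not kill $S$, a finite part of $G$ witnesses this, since the rest of $G$ can be copied from $H$. So these $H$ form an effectively open subset of the effectively compact space of arrays of width $c$. Therefore the property ``no array of width $c$ kills $S$'' is enumerable in $(m,S)$. The enumeration uses only the first $k$ coordinates of $F$.

\emph{Case 1: for every $m\in M$, some small $S\subseteq\B^m$ is killed by no array of width $c$.} Then we can compute such a set $S_m$ from $m$, and its elements have complexity at most $\beta m+O(\log m)$. Choose $m\in M$, $m\ge n$, for which this bound is at most $(\beta+1/n)m$. Since $F$ does not kill $S_m$, there is $G\in[k,F]$ for which $\Phi^G(m)$ meets $S_m$. Take $k'\ge k$ beyond all coordinates used by this computation. The next condition is $(k',F')$, where $F'$ agrees with $G$ below $k'$ and with $F$ elsewhere.

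\emph{Case 2: for some $m\in M$, every small $S\subseteq\B^m$ is killed by an array $H(S)$ of width $c$.} Apply mergeability to the arrays $F(S)=F\cup H(S)$. Let $F'$ agree with $F$ below $k$ and with $\bigcup_jF(S_j)$ elsewhere. It is legal and has finite width. For $G\in[k,F']$, the set $\Phi^G(m)$ cannot meet any $S_j$. Fewer than $z(m)$ strings remain, so $\Phi^G(m)$ is undefined.
\end{proof}

The rest is finite combinatorics. Here the probabilistic method works: even an exponentially rare family of sets covers almost everything, and does so economically.

\begin{lemma}\label{cover}
Let $V$ be a finite set, $1\le T\le|V|$ and $0<\eta<1$. Let $S$ be the set formed by $T$ independent uniform samples from $V$. If a family $\mathcal S$ satisfies $\Pr[S\in\mathcal S]>\exp(-\eta T/16)$, then some collection of at most $4|V|/(\eta T)$ of its members leaves fewer than $\eta|V|$ points uncovered.
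\end{lemma}

\begin{proof}
Choose the members one at a time. Suppose that the uncovered set $Y$ has size at least $\eta|V|$. As long as fewer than $\eta T/4$ points of $Y$ have been sampled, the next sample is a new point of $Y$ with probability at least $\eta/2$. Comparison with the binomial distribution and the Chernoff bound give $\Pr[\,|S\cap Y|<\eta T/4\,]\le\exp(-\eta T/16)$. So some member of $\mathcal S$ covers at least $\eta T/4$ new points. This can happen at most $4|V|/(\eta T)$ times.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
Take rationals $\alpha<\alpha'<\beta'<\beta$, and let
$$U_i=\B^i,\qquad a_i=\lceil2^{\alpha'i}\rceil,\qquad b_i=\lceil2^{i-1}\rceil.$$
We claim that $(\beta',1)$ is mergeable. The idea is to treat short and long strings differently. At short lengths we make the chosen arrays coincide, in a bounded number of groups. At long lengths there is room for all of them.

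Fix $c$. Put $\delta=(\beta'-\alpha')/2$ and $r=\lceil1/\delta\rceil$, and choose $k_0$ so that $(r+1)ca_i\le b_i$ for $i\ge k_0$. Let $m$ be large, $N=2^m$, $T=\lfloor N^{\beta'}\rfloor$ and $\eta=N^{-\delta}$. Call $(F_0,\ldots,F_m)$ the \emph{head} of $F$. The number of heads of arrays of width $c$ is at most
$$\prod_{i\le m}(2^i+1)^{ca_i}=\exp\bigl(O(mN^{\alpha'})\bigr)<\exp(\eta T/16),$$
since $\eta T\sim N^{\alpha'+\delta}$.

Let $V$ be the set of strings not yet covered; initially $V=\B^m$. While $|V|\ge T$, sample $S$ from $V$ as in Lemma~\ref{cover}, and apply that lemma to the family of those $S$ for which $F(S)$ has the most probable head. Such a round uses at most $4N/(\eta T)$ sets and multiplies $|V|$ by less than $\eta$. So there are at most $r$ rounds. When $|V|<T$, take $V$ itself as the last set.

The chosen arrays have at most $r+1$ different heads. Hence for $k_0\le i\le m$ their union has size at most $(r+1)ca_i\le b_i$. There are $O(N^{1-\alpha'-\delta})$ arrays in all, so for $i>m$ their union has size
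$$O\bigl(N^{1-\alpha'-\delta}2^{\alpha'i}\bigr)=O\bigl(N^{-\delta}2^i\bigr)\le b_i.$$
This proves the claim.

Now let $B_i=\{x\in\B^i:\K(x)<\alpha'i\}$ for large $i$, and $B_i=\varnothing$ for the remaining $i$, so that $B$ is legal and has width $2$. Take $G$ from Lemma~\ref{forcing}. The sets $\B^i\setminus G_i$ witness property (b) of Theorem~\ref{th2}, so $G$ computes an $\alpha$-everywhere complex sequence $\omega$. If $\omega$ computes $\tau$, the conclusion of Lemma~\ref{forcing} for $C_m=\{\tau_0\ldots\tau_{m-1}\}$ gives $\dim\tau\le\beta'<\beta$.
\end{proof}

Recall that one mass problem is \emph{Muchnik reducible} to another if every solution of the second computes a solution of the first. In these terms we have a strict hierarchy.

\begin{theorem}
The problem of producing a $\beta$-everywhere complex sequence is Muchnik reducible to that of producing an $\alpha$-everywhere complex sequence if and only if $\beta\le\alpha$. This remains true if the reduction may use random bits and has to succeed only with positive probability.
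\end{theorem}

\begin{proof}
For $\beta\le\alpha$ use the identity. For $\beta>\alpha$ use Theorem~\ref{th1}, since a $\beta$-everywhere complex sequence has dimension at least $\beta$. Random bits do not help, by Theorem~\ref{th2}.
\end{proof}

\section{Proof of Theorem~\ref{th3}}

For the positive statement we write a codeword into $J$ for each simple string. A DNC function differs from this codeword in every position, which leaves only a short list of candidates.

\begin{proof}[Proof of the positive statement]
Take rationals $\alpha<\gamma<\gamma'<\rho(p)$. To absorb the linear change of indices, put $\lambda(j)=\lceil\log(j+2)\rceil$ and $q(j)=p(j\lambda(j))$. By monotonicity of $p$, for large $n$,
$$R'(n):=\sum_{j<n}\frac1{q(j)}\ge\sum_{j<n}\frac1{p(j\lambda(n))}\ge\frac{R(n)}{\lambda(n)}\ge n^{\gamma'}.$$
Also $R'(q(j))\le j+1$, since the terms with index at least $j$ contribute at most $1$. Thus $q(j)^{\gamma'}\le j+1$ for large $j$, and $\log q(j)=O(\log j)$.

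Split $\N$ into consecutive intervals, called blocks. For $n=1,2,\ldots$ in turn, allocate $\lceil2^{\gamma n+1}\rceil$ blocks to length $n$, ending each block as soon as its sum of $1/q(j)$ reaches $n+1$. Let the blocks for lengths up to $n$ fill $[0,I_n)$. Then $R'(I_n)=O(n2^{\gamma n})$, so $I_n\le2^{\theta n}$ for some $\theta<1$ and all large $n$.

Let $E$ be a block for length $n$, and put $\ell_E=\lceil\sum_{j\in E}\log q(j)\rceil$. We assign to each $x\in\B^n$ a codeword in $\prod_{j\in E}\{0,\ldots,q(j)-1\}$ so that, for each vector $v$ in this product, at most $\ell_E$ strings have a codeword that differs from $v$ everywhere. A random codeword differs from $v$ everywhere with probability $\prod_{j\in E}(1-1/q(j))\le2^{-(n+1)}$. So a random assignment fails with probability at most
$$2^{\ell_E}\cdot2^{n(\ell_E+1)}\cdot2^{-(n+1)(\ell_E+1)}=1/2,$$
and we can find a suitable one by search.

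Define a partial computable $\psi$ as follows. When the $i$th string $x\in\B^n$ with $\K(x)<\gamma n$ is enumerated, let $\psi$ on the $i$th block for length $n$ be the codeword of $x$. Take $a,b$ with $J(aj+b)=\psi(j)$ on the domain of $\psi$.

Let $g$ be a $p$-bounded DNC function, and put $v_j=g(aj+b)$. Then $v_j<q(j)$ for large $j$. List all $x\in\B^n$ whose codeword on some block for length $n$ differs from $v$ everywhere. This list is $g$-computable and contains all strings in $\B^n$ of complexity less than $\gamma n$. For large $n$ its size is at most $\sum_E\ell_E=O(I_n\log I_n)\le2^{n-1}$. The complements of these lists witness property (b) of Theorem~\ref{th2}.
\end{proof}

For the negative statement, and in the next section, we use arrays with
$$U_e=\{0,\ldots,p(e)-1\},\qquad a_e=1,\qquad b_e=p(e)-1.$$
Let $B_e=\{J(e)\}\cap U_e$, which is empty if $J(e)$ is undefined. Take $G$ from Lemma~\ref{forcing}. Then $e\mapsto\min(U_e\setminus G_e)$ is a $G$-computable $p$-bounded DNC function. No property of $J$ is used here.

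\begin{proof}[Proof of the negative statement]
By Lemma~\ref{forcing} and Theorem~\ref{th2}, it is enough to show that $(\beta,z)$ is mergeable for $z(m)=\lceil2^{m-1}\rceil$ and every rational $\beta\in(\rho(p),1)$.

Take a rational $\beta_0\in(\rho(p),\beta)$. The set $M=\{m:R(2^m)\le2^{\beta_0m}\}$ is decidable, and it is infinite because $R$ is monotone. Given $c$, choose $k_0$ with $p(k_0)\ge2c$. Let $m\in M$ be large, $N=2^m$ and $T=\lfloor N^\beta\rfloor$.

Choose $v_e\in U_e$ independently and uniformly for $k_0\le e<N$. The vector $v$ avoids a given array of width $c$ with probability at least
$$\prod_{k_0\le e<N}(1-c/p(e))\ge\exp(-2cR(N))>\exp(-T/32).$$
Let $S$ be formed by $T$ random samples from $\B^m$. By averaging, some fixed $v$ avoids $F(S)$ with probability greater than $\exp(-T/32)$. Lemma~\ref{cover} with $\eta=1/2$ gives at most $8N/T$ sets that leave fewer than $N/2$ strings uncovered and whose arrays are all avoided by $v$.

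For $k_0\le e<N$, the union of these arrays misses $v_e$. For $e\ge N$ it has at most $8cN/T$ elements, whereas $p(e)\ge N/R(N)>8cN/T$.
\end{proof}

\section{Proof of Theorem~\ref{th4}}

This proof is harder than the preceding one, because we must now cover all strings rather than half of them. A random vector $v$ will not do. We show that the ways in which it can fail are governed by short patterns, that there are few essential patterns, and that they can all be avoided.

We use two known results. A \emph{sunflower} is a family of sets whose pairwise intersections all equal one set, its \emph{core}. Removing the core from the sets leaves the \emph{petals}.

\begin{lemma}[Erd\H{o}s and Rado \cite{er}]\label{sunflower}
Any family of more than $j!\,s^j$ sets of size $j$ contains a sunflower with $s+1$ members.
\end{lemma}

\begin{lemma}[Spread lemma \cite{alwz,fknp}]\label{spread}
There is an absolute constant $\kappa$ with the following property. Let $A$ be a random subset of a finite set, with $|A|\le\ell$ always \textup($\ell\ge2$\textup), and let positive numbers $q_y$ satisfy $\Pr[u\subseteq A]\le\prod_{y\in u}q_y$ for all sets $u$. Let $m$ be a positive integer, and let $X$ contain each $y$ independently with probability at least $\kappa q_ym\log\ell$. Then, with probability at least $1-2^{-m}$, the set $X$ includes some possible value of $A$.
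\end{lemma}

For equal $q_y$ and $m=1$ this is the spread form of the main theorem of~\cite{fknp}. To get unequal weights, take a very small $q$, replace $y$ by $\lceil q_y/q\rceil$ copies, and let $A$ use an independent random copy of each of its elements. To get general $m$, take the union of $m$ independent trials.

\begin{proof}[Proof of Theorem~\ref{th4}]
We use the arrays and the DNC function of the previous section. By Lemma~\ref{forcing}, it is enough to show that $(\beta,1)$ is mergeable for every rational $\beta\in(0,1)$. Fix $c$ and define the constants
$$\delta=\beta/6,\qquad d=\lceil1/\delta\rceil,\qquad D_j=(cd+1)^{d-j}\ \ (0\le j\le d),\qquad r=dD_0+1.$$
Choose $k_0$ with $p(k_0)>rc$. Since $\rho(p)=0$, the decidable set $M=\{m:R(4^m)\le2^{\delta m/d}\}$ is infinite. Let $m\in M$ be large, $N=2^m$ and $R=R(N^2)\le N^{\delta/d}$.

For $e\ge N^2$ we have $p(e)\ge N^2/R>cN$, so any $N$ arrays can be merged at these coordinates. We therefore consider only the coordinates $k_0\le e<N^2$. We identify arrays and partial functions on them with sets of pairs $(e,v)$, where $v\in U_e$.

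Say that a set $Y$ of pairs \emph{blocks} $Q\subseteq\B^m$ if $Y$ meets $F(S)$ for every small $S\supseteq Q$. This property is preserved when $Y$ or $Q$ grows. Our goal is to find a function on all the coordinates under consideration that blocks no singleton. Indeed, each string then lies in a small set whose array is avoided by this function, and these $N$ sets are as required.

Call a coordinate $e$ \emph{narrow} if $p(e)\le N^{3\delta}$, and \emph{wide} otherwise. Let $X$ be a random set that contains all pairs with narrow coordinates, and contains each pair $(e,v)$ with wide $e$ independently with probability $N^{2\delta}/p(e)$.

\medskip
\emph{Step 1. There is an array $W$ of width $rc$ such that each set of at most $D_0$ strings is blocked by $X\setminus W$ with probability less than $1/2$.}

Put $\eta=N^{-\delta}$. Let $\mathcal Q$ be any nonempty collection of $D_0$-tuples of strings. Call $Y$ \emph{heavy} if it blocks at least $\eta|\mathcal Q|$ of them (a tuple stands for the set of its entries). Let $S$ be the union of $n=\lfloor N^\beta/D_0\rfloor$ independent random members of $\mathcal Q$. A set disjoint from $F(S)$ blocks none of the sampled tuples. So a fixed heavy set is disjoint from $F(S)$ with probability at most $\exp(-\eta n)$.

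There are at most $RN^{3\delta}$ narrow coordinates. Hence the narrow part $H$ of an array of width $c$ has at most $\exp(N^{4\delta})$ possible values. Fix $S$, and let $H$ be the narrow part of $F(S)$. Then $X\setminus F(S)$ is distributed as $X\setminus H$ conditioned on being disjoint from $F(S)$. The condition has probability at least $\exp(-2cRN^{2\delta})\ge\exp(-N^{4\delta})$. Averaging over $S$, and summing over all possible $H$, we get
\begin{align*}
\Pr[X\setminus F(S)\text{ is heavy}]
&\le\exp(N^{4\delta})\sum_H\Pr[X\setminus H\text{ is heavy and disjoint from }F(S)]\\
&\le\exp(2N^{4\delta}-\eta n)\le\eta,
\end{align*}
because $\eta n\sim N^{5\delta}/D_0$.

So for some fixed $S$ the expected fraction of $\mathcal Q$ blocked by $X\setminus F(S)$ is at most $2\eta$. Then at most $4\eta|\mathcal Q|$ tuples are blocked with probability $1/2$ or more. Start with all $N^{D_0}$ tuples, and repeat the argument with those that remain. None remain after $r$ rounds, since $(4\eta)^rN^{D_0}<1$. Let $W$ be the union of the arrays used.

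\medskip
\emph{Step 2. There are few essential patterns.}

A \emph{pattern} is a partial function on the wide coordinates. Call a pattern $u$ of size $j\le d$ \emph{dangerous} if some set of at most $D_j$ strings is blocked by $u\cup(X\setminus W)$ with probability at least $1-D_j/N$. By Step~1, the empty pattern is not dangerous.

We claim that at most $d!(cd)^d$ inclusion-minimal dangerous patterns have the same domain. Otherwise Lemma~\ref{sunflower} gives a sunflower $u_0,\ldots,u_{cd}$ of such patterns, of size $j$, whose core $u$ is smaller. Let $Q_0,\ldots,Q_{cd}$ be the corresponding sets of strings. Each $F(S)$ has at most $cd$ pairs over the common domain, so it misses one of the petals. Consequently, if $u_i\cup Y$ blocks $Q_i$ for every $i$, then $u\cup Y$ blocks $\bigcup_iQ_i$. Since $(cd+1)D_j\le D_{|u|}$, the union bound shows that $u$ is dangerous. This contradicts minimality.

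\medskip
\emph{Step 3. All dangerous patterns can be avoided.}

Call a pattern \emph{excluded} if it is minimal dangerous or consists of one pair of $W$. Write $\pi(u)=\prod_{e\in\dom u}1/p(e)$. By Step~2, for every wide $e$,
$$\sum_{\substack{u\text{ excluded}\\ e\in\dom u}}2^{|u|}\pi(u)\le\frac{2rc+2^d\,d!\,(cd)^d(1+R)^{d-1}}{p(e)}=O(N^{-2\delta})\le1.$$
We now use the counting form of the local lemma argument, due to Rosenfeld and to Wanless and Wood (see~\cite{ww}). For a set $E$ of wide coordinates, let $w(E)$ be the probability that a uniformly random function on $E$ includes no excluded pattern. Then $w(\varnothing)=1$, and $w(E)\ge w(E\setminus\{e\})/2$ for $e\in E$. Indeed, by induction on $|E|$,
$$w(E\setminus\{e\})-w(E)\le\sum_u\pi(u)\,w(E\setminus\dom u)\le w(E\setminus\{e\})\sum_u2^{|u|-1}\pi(u),$$
where $u$ ranges over excluded patterns with $e\in\dom u\subseteq E$. The last sum is at most $1/2$.

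Let $E$ now be the set of all wide coordinates. Since $w(E)>0$, we may choose $g$ uniformly among the functions on $E$ that include no excluded pattern. Such a function avoids $W$ and includes no dangerous pattern. For every pattern $u$,
\begin{equation}\label{eq}
\Pr[u\subseteq g]\le\pi(u)\,\frac{w(E\setminus\dom u)}{w(E)}\le2^{|u|}\pi(u).
\end{equation}
Since $p(k_0)>rc$, we can also fix a function $g_0$ on the narrow coordinates that avoids $W$.

\medskip
\emph{Step 4. For some value of $g$, the function $g_0\cup g$ blocks no singleton.}

Suppose not. Then some singleton $\{x\}$ is blocked with probability at least $1/N$. Let $\mu$ be the distribution of $g$ conditioned on this event. Take an inclusion-maximal pattern $t$ such that
$$\mu[t\subseteq g]\ge(2N^\delta)^{|t|}\pi(t);$$
the empty pattern satisfies this inequality. By~\eqref{eq} the left side is at most $N2^{|t|}\pi(t)$, so $|t|\le1/\delta\le d$.

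Draw $g$ from $\mu$ conditioned on $t\subseteq g$, and put $A=g\setminus t$. By maximality of $t$, for every set $u$ of pairs with wide coordinates,
$$\Pr[u\subseteq A]\le\prod_{(e,v)\in u}\frac{2N^\delta}{p(e)}.$$
We have $|A|\le N^2$ and $N^{2\delta}\ge2\kappa N^\delta m\log(N^2)$. By Lemma~\ref{spread}, with probability at least $1-1/N$ the set $X$ includes a possible value $g\setminus t$ of $A$. Both $g$ and $g_0$ avoid $W$, so in that case $t\cup(X\setminus W)$ includes $g_0\cup g$ and therefore blocks $\{x\}$. Thus $t$ is dangerous. But $t$ is included in a possible value of $g$, which contradicts Step~3.
\end{proof}

\begin{thebibliography}{99}

\bibitem{alwz} R.~Alweiss, S.~Lovett, K.~Wu, J.~Zhang, Improved bounds for the sunflower lemma, \emph{Ann. of Math.} 194 (2021), 795--815.

\bibitem{bp} L.~Bienvenu, C.~P.~Porter, Deep $\Pi^0_1$ classes, \emph{Bull. Symbolic Logic} 22 (2016), 249--286.

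\bibitem{dls} B.~Durand, L.~Levin, A.~Shen, Complex tilings, \emph{J. Symbolic Logic} 73 (2008), 593--613.

\bibitem{er} P.~Erd\H{o}s, R.~Rado, Intersection theorems for systems of sets, \emph{J. London Math. Soc.} 35 (1960), 85--90.

\bibitem{fknp} K.~Frankston, J.~Kahn, B.~Narayanan, J.~Park, Thresholds versus fractional expectation-thresholds, \emph{Ann. of Math.} 194 (2021), 475--495.

\bibitem{gm} N.~Greenberg, J.~S.~Miller, Diagonally non-recursive functions and effective Hausdorff dimension, \emph{Bull. London Math. Soc.} 43 (2011), 636--654.

\bibitem{gmn} N.~Greenberg, J.~S.~Miller, A.~Nies, Highness properties close to PA-completeness, arXiv:1912.03016.

\bibitem{jan} H.~Jananthan, \emph{Complexity and Avoidance}, PhD thesis, Vanderbilt University, 2021, arXiv:2204.11289.

\bibitem{khan} M.~Khan, Shift-complex sequences, \emph{Bull. Symbolic Logic} 19 (2013), 199--215.

\bibitem{km} M.~Khan, J.~S.~Miller, Forcing with bushy trees, \emph{Bull. Symbolic Logic} 23 (2017), 160--180.

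\bibitem{liucone} L.~Liu, Cone avoiding closed sets, \emph{Trans. Amer. Math. Soc.} 367 (2015), 1609--1630.

\bibitem{liu} L.~Liu, Coding power of diagonally non computable functions, arXiv:2612.10667.

\bibitem{miller} J.~S.~Miller, Extracting information is hard: a Turing degree of non-integral effective Hausdorff dimension, \emph{Adv. Math.} 226 (2011), 373--384.

\bibitem{muchnik} An.~A.~Muchnik, Conditional complexity and codes, \emph{Theoret. Comput. Sci.} 271 (2002), 97--109.

\bibitem{rum} A.~Yu.~Rumyantsev, Everywhere complex sequences and probabilistic method, arXiv:1009.3649.

\bibitem{rs} A.~Rumyantsev, A.~Shen, Probabilistic constructions of computable objects and a computable version of Lov\'asz local lemma, arXiv:1305.1535.

\bibitem{sipser} M.~Sipser, Expanders, randomness, or time versus space, \emph{J. Comput. System Sci.} 36 (1988), 379--383.

\bibitem{ww} I.~M.~Wanless, D.~R.~Wood, A general framework for hypergraph coloring, \emph{SIAM J. Discrete Math.} 36 (2022), 1663--1677.

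\bibitem{zimand} M.~Zimand, Two sources are better than one for increasing the Kolmogorov complexity of infinite sequences, \emph{Theory Comput. Syst.} 46 (2010), 707--722.

\end{thebibliography}

\end{document}
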